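# Inferring Polynomial Delay for a Backoff Protocol Using Expected Runtimes and Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a backoff protocol whose expected delay is polynomial in the number of stations at every fixed load below 1, provided that each station has at least a constant fraction of the average load. The protocol depends neither on the number of stations nor on the load. Earlier delay bounds for backoff protocols at fixed load were exponential. The proof alternates between expected runtime bounds for parts of the process and expected size bounds for its variables.

## 1 Introduction

Backoff protocols are a standard way for $n$ stations with message queues to share a channel. A station sends with a probability that depends only on how often its current message has collided. Håstad, Leighton, and Rogoff [10] proved that superlinear polynomial backoff is stable at every load below 1. However, their bound on the expected delay is exponential in $n$, whereas the lower bounds of [10, 13] are polynomial. To our knowledge, it has remained open whether *any* backoff protocol that is independent of $n$ has polynomial expected delay at *any* fixed positive load.

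We show that a single protocol has polynomial delay at all fixed loads below 1. The proof is phrased in terms of runtimes and sizes, as in the analysis of probabilistic integer programs by Meyer, Hark, and Giesl [12]. They bound the expected runtime of a program part by a local ranking function, evaluated at the sizes with which the part is entered. Conversely, they bound an expected size by an expected runtime times a local change. In our setting, the sizes of the waiting times bound the number of idle slots. This bounds the runtime of the inefficient part of the process, which in turn bounds the sizes of the queues.

Two obstacles have to be overcome. First, the channel is used efficiently when one station *captures* it while all others wait. Such a state must be reached with inverse polynomial probability, although no station knows $n$. Our protocol lets two stations block the channel until all others have backed off. Second, such blockades occur at every time scale, and the long ones must be rare enough to keep the expected delay small.

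We define the protocol in Sect. 2 and state the result in Sect. 3. Sect. 4 derives the runtime bounds and Sect. 5 turns them into a size bound. Sect. 6 discusses related work and the limits of the result. The proofs are given in App. A.

## 2 Backoff Protocols

We use the model with queues from [1, 9, 10]. It can be read as a non-terminating probabilistic program with $2n$ integer variables.

**Definition 1 (Backoff Process).** A *backoff protocol* is a sequence of real *windows* $w(0),w(1),\ldots\ge1$. Station $i\in\{1,\dots,n\}$ has an arrival rate $\lambda_i$, a queue length $q_i$, and a *counter* $b_i$. Initially, all $q_i$ and $b_i$ are $0$. Each *slot* consists of the following steps, where all random choices are independent.

1. Station $i$ receives a message with probability $\lambda_i$.
2. If its queue is non-empty, it *sends* with probability $1/w(b_i)$.
3. If exactly one station sends, it has a *success*: one of its messages leaves and its counter is set to $0$. If several stations send, there is a *collision* and each sender increments its counter. If nobody sends, the slot is *idle*.

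The *load* is $\lambda=\sum_i\lambda_i$ and the *backlog* is $Q=\sum_i q_i$. An index $t$ refers to the state after $t$ slots.

**Example 2 (Backoff Protocols).** Binary exponential backoff has $w(b)=2^b$, and quadratic backoff has $w(b)=(b+1)^2$.

Our protocol divides the counters into stages. Let $A=10^5$, $K=20A$, $z_1=A$, and $z_{h+1}=z_h^A$. For $h\ge1$ let
$$k_h=z_h^{13},\qquad \gamma_h=z_h^{-2},\qquad u_h=\gamma_hk_h=z_h^{11},\qquad T_h=z_{h+1}^{10},\qquad v_h=T_h/\ln T_h .$$

**Definition 3 (Staged Protocol).** Stage $0$ has $w(b)=1$ for $0\le b<K$ and $w(b)=2$ for $K\le b\le2K$. Stage $h\ge1$ starts at the counter $a_h$ that follows stage $h-1$. A counter $b$ of stage $h$ has the *age* $\tau(b)=\sum_{a_h\le b'<b}w(b')$ and the window
$$w(b)=\begin{cases}1&\text{if }\tau(b)<k_h\quad(\textit{burst }h),\\ \gamma_h\,\tau(b)&\text{if }k_h\le\tau(b)<T_h\quad(\textit{ramp }h),\\ v_h&\text{if }\tau(b)\ge T_h\quad(\textit{gate }h).\end{cases}$$
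The gate is a single counter and ends the stage.

A station in a burst sends in every slot. On its own, it succeeds as soon as the others are silent. But two stations in the same burst block the channel until one of them reaches the ramp. On the ramp, a window is only a small fraction of the age. The long window at the gate allows one station to wait for a second one.

Each counter of ramp $h$ multiplies the age by $1+\gamma_h$. Since $\ln T_h\le z_h^2$, the ramp has at most $z_h^5$ counters. Its windows lie in $[u_h,\gamma_hT_h]$, and we have
$$\gamma_hT_h\le v_h\le u_{h+1},\qquad a_{h+1}\le2k_h,\qquad \textstyle\sum_{b<a_{h+1}}w(b)\le2T_h.\tag{1}$$

## 3 Complexity Bounds

Sect. 3.1 states the main theorem. Sect. 3.2 gives the two rules that we use to analyze parts of the process.

### 3.1 Expected Backlog and Delay

**Theorem 4 (Polynomial Backlog).** *There is an absolute constant $C$ such that the following holds for all $\kappa,\varepsilon\in(0,1)$ and all $n\ge n_0(\kappa,\varepsilon)$. If $\lambda\le1-\varepsilon$ and $\lambda_i\ge\kappa/n$ for all $i$, then the backoff process of the staged protocol is positive recurrent, and*
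$$\frac1t\sum_{s<t}\mathbb E(Q_s)\le n^{C/\varepsilon}\qquad\text{for all }t\ge1 .$$
*The same bound holds for the stationary expected backlog.*

By Little's law, the expected delay of a message in the stationary process is thus $O(n^{C/\varepsilon}/\lambda)$.

**Example 5 (Equal Rates).** For $\lambda_i=\lambda/n$ with any fixed $\lambda\in(0,1)$, the expected delay is $n^{O(1/(1-\lambda))}$.

From now on, we assume the hypotheses of Thm. 4 and that $n$ is sufficiently large. The notations $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ for fixed $\kappa$ and $\varepsilon$. They are uniform in the rates and the state.

Let $L$ be the least stage with $T_L\ge n\ln^2n$. Let $M\ge L+4$ be the least stage with $A^{M-L}\ge300/\varepsilon$, and let $H=T_M^{1/2}$. So $M-L$ does not depend on $n$. The definitions yield
$$n/u_h\le1/z_h\quad(h\ge L+1),\qquad n,a_h\le z_h^{0.01}\ \text{ and }\ v_{h-1}\ge z_h^{9.9}\quad(h\ge L+2).\tag{2}$$
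A station is *low* if it is in a stage $\le L+1$. This includes all stations with empty queues. A station is *deep* if it is in a stage $\ge M$. The bursts of the stages $\ge L+2$ are *long*.

### 3.2 Runtime and Size Bounds for Program Parts

The first rule is a standard drift inequality that resembles the two steps of [12]. Its right-hand side has the form of an expected size bound: an initial size plus a local change times a runtime. Its left-hand side is the runtime of the part in which the ranking function $Y$ decreases.

**Lemma 6 (Runtimes from Sizes).** *Let $Y_t\ge0$ and $g_t$ be determined by the first $t$ slots, and let $\sigma$ be a bounded stopping time. If the conditional expectation of $Y_{t+1}-Y_t$ is at most $c-g_t$ whenever $t<\sigma$, then $\mathbb E(\sum_{t<\sigma}g_t)\le Y_0+c\,\mathbb E(\sigma)$.*

The second rule handles parts that are left by a rare event.

**Lemma 7 (Repeated Trials).** *Let $E_t$ be events determined by the first $t$ slots, and let $\theta\ge1$ be an integer. Suppose that whenever $E_t$ holds, the conditional probability that all $E_s$ with $s\ge t+\theta$ fail is at least $p$. Then the expected number of $t$ for which $E_t$ holds is at most $\theta/p$.*

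## 4 Computing Expected Runtime Bounds

We bound the runtimes of two parts of the process, the crowded states (Sect. 4.1) and the shallow states (Sect. 4.2).

### 4.1 Crowded States

A state is *crowded* if at least two stations are low and no long burst is occupied. Such states may have many collisions. We only need to know that they also produce idle slots.

**Theorem 8 (Runtime of Crowded States).** *Let $\varphi(x)$ be the expected number of $t\ge0$ such that, starting in $x$, the state at time $t$ is crowded and none of the first $t$ slots is idle. Then $\varphi(x)\le J$ for all $x$, where $J=z_M^{1/2}$.*

### 4.2 Shallow States

A state is *shallow* if no station is deep. We show that shallow states are rare as long as some station $j$ has a long queue. To this end, we lead the process through the following kinds of states.

**Definition 9 (Calm, Tame, Ready, Captured).** A state is

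- *calm* if no burst of a stage $\ge1$ is occupied;
- *$h$-tame* if it is shallow, at least $n/2$ stations are in stages $\le h$, and no burst of a stage $>h$ is occupied;
- *$h$-ready* if it is $h$-tame and at least two stations are at gate $h$;
- *$h$-captured* if $b_j=0$, all other stations are on ramps or at gates of stages $\ge h$, and, in case $h<M$, the state is $h$-tame.

Every slot without a collision ends in a calm state, and only a calm state can be followed by an idle slot.

The first lemma shows that many stations in small stages jam the channel.

**Lemma 10 (Jam).** *Let at least $n/4$ stations be in stages $<L$. With probability at least $\ln^{-5}n$, there is a $t\in[k_L,T_L]$ such that the next $t$ slots are collisions and one of these stations enters ramp $L$ in slot $t$. This remains true if sends of the other stations are suppressed.*

Next we move two stations up a ramp. Ramp $h$ has $O(\gamma_h^{-1}\ln T_h)$ counters. If a constant fraction of the stations is on it, then the sizes of their windows force the fraction of idle slots to be $O(\gamma_h)$. So a station fails at all of these counters with probability $T_h^{-O(1)}$. Let $\alpha_h=2^{h-M-2}$.

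**Lemma 11 (Climb).** *Let $L\le h<M$ and start in an $h$-tame state. With probability at least $T_h^{-2000/\alpha_h}$, the process reaches one of the following within $70T_h$ slots, without any send from a gate of a stage $\ge h$:*

*(a) an $h$-ready state, or*

*(b) if $h>L$, a calm state with at most $\alpha_hn+1$ stations in stage $h$.*

Two stations at a gate can start a blockade that carries all stations behind them to the next ramp. Afterwards, $j$ can capture the channel. In the next two lemmas, we assume that $j$ has more messages than the number of slots considered.

**Lemma 12 (Sweep).** *Let $L\le h<M$. From an $h$-ready state, an $(h+1)$-captured state is reached within $2k_{h+1}$ slots with probability at least $T_h^{-28}$ if $j$ is in a stage $\le h$, and at least $T_h^{-28}/T_{M-1}$ otherwise.*

**Lemma 13 (Hold).** *Start in an $h$-captured state. If $L<h<M$, then an $h$-ready state is reached within $10T_h$ slots with probability at least $T_h^{-31}$. If $h=M$, then with probability at least $1/2$, none of the next $H$ states is shallow.*

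Chaining these lemmas costs a fixed power of $T_{M-1}$. The constant $A$ is chosen such that the gain $H=T_{M-1}^{50000}$ exceeds this cost.

**Theorem 14 (Runtime of Shallow States).** *Start in any state with $Q\ge3nH$. Then the expected number of shallow states at the times $0,\dots,H-1$ is at most $T_{M-1}^{20000}$.*

## 5 Computing Expected Size Bounds

Sect. 5.1 combines local ranking functions for the states that are not shallow. Sect. 5.2 then uses Thm. 14 to bound the backlog.

### 5.1 Local Ranking Functions

Successes decrease $Q$. The following functions account for the other slots. We write $y_+=\max(y,0)$, and $h(i)$ for the stage of station $i$.

**Definition 15 (Ranking Functions).**

- $U=\sum_{i\text{ deep}}\tau(b_i)/z_{h(i)}$.
- $P=2\|f\|_r$, where $r=\lceil\ln n\rceil$, $f_i=r\,\tau(b_i)/\ln T_{h(i)}$ for deep $i$, and $f_i=0$ otherwise.
- $B=0$ if no long burst is occupied. Otherwise, let $h$ be the highest stage whose burst is occupied. Then
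$$B=z_h^9\Big(1+\sum_i(a_h-b_i)_+\Big)+2\cdot\mathbf 1\{\text{at least two stations are in burst }h\}\cdot\sum_i(a_h+k_h-b_i)_+ .$$
- $\Phi=\varphi$ if some deep station is not at a gate, and $\Phi=0$ otherwise.

Finally, let $V=Q+U+P+B+\Phi+2J+2$.

If a deep station is on a ramp, then $\Phi$ pays for the crowded states. It is refilled in idle slots, for which $U$ pays. If all deep stations are at gates, then $P$ decreases. Using the $r$-norm instead of a sum avoids a factor $n$ in the growth of $P$. During long bursts, $B$ decreases. Its large second summand only appears if two stations meet in the same burst, which is rare.

**Theorem 16 (Expected Local Change).** *Let $V'$ be the value of $V$ after one slot. In every state,*
$$\mathbb E(V'^2)-V^2\le-\varepsilon V+3Q\cdot\mathbf 1\{\text{shallow}\}+T_{M-1}.$$

### 5.2 Inferring the Expected Backlog

By Thm. 16, it remains to bound the expected value of $Q\cdot\mathbf 1\{\text{shallow}\}$. As in [12], expected bounds on dependent factors must not be multiplied. So we divide time into blocks of $H$ slots. Within a block, we use the expected runtime bound of Thm. 14 together with a non-probabilistic bound on the change of $Q$.

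**Theorem 17 (Expected Size Bound).** *Starting in the empty state, we have $\frac1{mH}\sum_{t<mH}\mathbb E(V_t)\le T_M/2$ for all $m\ge1$.*

Since $T_M\le n^{C/\varepsilon}$, this yields Thm. 4.

## 6 Related Work and Conclusion

*Related Work.* The closest result is that of Håstad, Leighton, and Rogoff [10], which Goldberg and MacKenzie [7] extended to several servers. We take two ideas from [10]: a rare capture of the channel can outweigh many bad slots, and a potential should combine queue lengths and counters. Our stages make the probability of a capture inverse polynomial. Binary exponential backoff is known to be stable at loads that vanish as $n$ grows [1, 9], and it is unstable at high loads [10].

Raghavan and Upfal [13] obtain logarithmic delay, and Goldberg, MacKenzie, Paterson, and Srinivasan [8] obtain constant delay. Their protocols for $n$ stations are not backoff protocols, use a bound on $n$, and need a load below a constant smaller than 1. At high loads, the delay of backoff protocols is $\Omega(n)$ [13]. So polynomial growth cannot be avoided in Thm. 4.

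In the model without queues, Goldberg and Lapinskas [5, 6] proved Aldous's conjecture [2] that no backoff protocol is stable. Their work also considers non-monotone windows. The second case in our proof of Lemma 10 is a finite version of the argument of Kelly and MacPhee [11]. The blocked runs of App. A correspond to the externally jammed channel of [2].

The alternation of runtime and size bounds is due to Brockschmidt et al. [3] and, for expected values, to Meyer, Hark, and Giesl [12]. We use their terminology rather than their theorems, since our ranking functions are not linear and our process does not terminate. The drift argument goes back to Foster [4].

*Conclusion.* We showed that one backoff protocol has polynomial expected delay at every fixed load below 1. The result needs sufficiently large $n$ and rates of at least $\kappa/n$, whereas the stability theorem of [10] covers all $n$ and all rates with load below 1. Our exponent is far too large for practical use, and our windows are not monotone. We leave open whether these restrictions can be removed.

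## A Proofs

From a given state, only finitely many states are reachable in a given number of slots. So all expectations over bounded time horizons are finite.

### A.1 Proofs for Sect. 3.2

**Proof of Lemma 6.** Summing the hypothesis over $t<\sigma$ gives $0\le\mathbb E(Y_\sigma)\le Y_0+c\,\mathbb E(\sigma)-\mathbb E(\sum_{t<\sigma}g_t)$. ∎

**Proof of Lemma 7.** Let $N$ be the number of times at which $E_t$ holds. The hypothesis, applied at the $(m\theta+1)$-th such time, gives $\mathbb P(N>(m+1)\theta)\le(1-p)\,\mathbb P(N>m\theta)$. Hence $\mathbb E(N)\le\theta\sum_{m\ge0}\mathbb P(N>m\theta)\le\theta/p$. ∎

### A.2 Proofs for Sect. 4

We use two auxiliary processes. In the *blocked run*, every send counts as a collision, so the stations evolve independently. We couple it with the real process such that each station follows its blocked run until its first success. In particular, if at least two stations send in each of the first $t$ slots of the blocked run, then these slots are collisions in the real process.

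In the *$h$-muted process* ($h\ge L$), all sends from gates of stages $\ge h$ are suppressed. It preserves $h$-tameness. If at most one station is at gate $h$, then these gates are silent in a real slot with probability at least $1-1/v_h-n/v_{h+1}\ge e^{-3/v_h}$. This yields:

> **(M)** Consider a path of at most $t$ slots of the $h$-muted process, where at most one station is at gate $h$ before each slot. Its real probability is at least $T_h^{-3t/T_h}$ times its muted probability.

**Proof of Thm. 8.** Start in a crowded state, and let $z=z_{L+2}$ and $t_0=na_{L+2}\le z^{0.02}$. All stations at gate $L+1$ or beyond have windows of at least $v_{L+1}$. So with probability $1-o(1)$, nobody sends from such a counter during $t_0$ slots. Then all low stations remain low, and every collision increments two of their counters. Hence one of these slots is not a collision.

Call a success *unlikely* if, in the state before it, the other stations were all silent with probability less than $z^{-1/2}$. An unlikely success occurs within $t_0$ slots with probability at most $nt_0z^{-1/2}=o(1)$. So with probability at least $1/2$, we obtain either an idle slot, or a success of a station $i$ that is not unlikely while some station $i'\ne i$ is low.

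In the second case, we prescribe the next slots as follows. All stations other than $i$ and $i'$ stay silent, so their sending probabilities do not change.

1. If $i$ is empty, the next slot is idle and we stop. Otherwise, $i$ and $i'$ collide $K$ times. Then $b_i=K$.
2. If $i'$ now has a window of at least 2, the next slot is idle and we stop. Otherwise, $i'$ sends alone and succeeds.
3. If $i'$ is now empty, the next slot is idle. Otherwise, $i$ and $i'$ collide $K$ more times. Their counters are then $2K$ and $K$, both windows are 2, and the next slot is idle.

Each prescribed send has probability at least $\min(\kappa/n,1/v_{L+1})\ge z^{-10}$. Each prescribed silence of $i$ or $i'$ has probability at least $\min(\varepsilon,1/2)$. So each of these at most $2K+2$ slots has probability at least $z^{-11}$. Lemma 7 yields
$$\varphi\le2(t_0+2K+2)\,z^{22K+22}\le z^{23K}\le z^{A^2/2}=z_{L+4}^{1/2}\le J.\qquad∎$$

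**Proof of Lemma 10.** We only consider the blocked runs of the given stations. Let $\delta=1/(10A^2)$, so that $z_h=T_{h+1}^\delta$. All windows before gate $L-1$ are at most $T_{L-1}/z_{L-1}^2\le n^{1-\delta}$, since $T_{L-1}<n\ln^2n\le T_L$.

*Case 1: at least $n/8$ of the stations are non-empty.* More generally, let $S$ be a set of at least $\beta n$ non-empty stations with counters before ramp $L$, for a constant $\beta>0$. Let $\sigma$ be the first time by which at least half of $S$ has reached or passed gate $L-1$.

By (1) and Markov's inequality, a given station fails to get there within $8T_{L-1}$ slots with probability at most $1/4$. Hence $\mathbb P(\sigma\le8T_{L-1})\ge1/2$. Before $\sigma$, at least $\beta n/2$ stations each send with probability at least $n^{\delta-1}$. So a slot has fewer than two senders with probability at most $\exp(-n^{\delta/2})$. Thus, with probability at least $1/3$, we have $\sigma\le8T_{L-1}$ and the first $\sigma$ slots are collisions.

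If a station of $S$ has reached ramp $L$ by then, we are done. Otherwise, at least $\beta n/2$ stations are at gate $L-1$ or in burst $L$. Each of them sends with probability at least $1/(n\ln^2n)$. So two of them send in the next slot with probability $\Omega(\ln^{-4}n)$. These two keep colliding until one of them enters ramp $L$.

*Case 2: at least $n/8$ of the stations are empty.* At most $n/16$ stations have $\lambda_i>16/n$. So we can choose three disjoint groups of at least $n/50$ empty stations with rates in $[\kappa/n,16/n]$.

Let $\nu(t)$ be the expected number of sends of a blocked message in its first $t$ slots. If $4T_h\le t<4T_{h+1}$, then by (1) the message passes stage $h$ within $t$ slots with probability at least $1/2$. So $\nu(t)\ge k_h/2\ge t^\delta$ for large $t$.

By summing over the arrival time of its first message, a station of the first group sends in slot $t\le n$ with probability at least $\frac\kappa n(1-\frac{16}n)^n\nu(t)$. The number of senders from this group is a sum of independent indicators with mean $\mu_t=\Omega(t^\delta)$. It is less than 2 with probability at most $e^{1-\mu_t/2}$. These bounds are summable. So there is a constant $t_1$ such that, with probability at least $1/2$, this group has two senders in each slot $t\in(t_1,n]$.

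With probability $\Omega(1)$, two stations of the second group receive their first message, and hence send, in each of the first $t_1$ slots. With probability $1-o(1)$, at least $(1-e^{-\kappa})n/100$ stations of the third group receive a message within $n$ slots. The three events are independent. If they occur, the first $n$ slots are collisions. Unless a given station has already entered ramp $L$, we then apply Case 1 to the non-empty stations of the third group.

In both cases, the probability is $\Omega(\ln^{-4}n)$ and we use at most $n+8T_{L-1}+1+k_L\le T_L$ slots. The station that enters the ramp has passed all of burst $L$, so $t\ge k_L$. ∎

**Proof of Lemma 11.** We work in the $h$-muted process and stop as soon as (a) or (b) holds. We drop the index $h$ from $T$, $\gamma$, and $\alpha$. The process is led through two kinds of steps.

*Filling an empty ramp.* Suppose that ramp $h$ is empty. We wait until it is occupied or we stop.

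Let $h>L$. Until the state is calm, each slot either is a success, which makes the state calm, or increments a counter in a stage $\le h$. So the step ends within $na_{h+1}\le T$ slots.

Let $h=L$. If two stations are in burst $L$, the ramp is occupied within $k_L$ slots. Otherwise, at least $n/2-2$ stations are in stages $<L$, and Lemma 10 applies.

So in all cases, the step ends within $T$ slots with probability at least $\ln^{-5}n$.

*Doubling.* Suppose that ramp $h$ is occupied. Choose a station with the largest window $w$ on it as the *leader*. Let $\sigma$ be the first time at which the leader's window is at least $2w$, a station enters gate $h$, or we stop. Let $t=\lceil16w/\gamma\rceil\le17w/\gamma$. We claim that
$$\mathbb P(\sigma\le t)\ge e^{-601/\alpha}.\tag{3}$$

Consider the *protected* process, in which the leader's send is also suppressed whenever nobody else sends. In this process, let $\iota$ be the conditional probability that the next slot is idle. Let $I$ be the number of idle slots up to time $\min(\sigma,t)$.

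We first bound $I$ by the sizes of the windows. Let $W=\sum\gamma\,\tau(b_i)$, summed over the stations in burst $h$ or on ramp $h$. Initially $W\le nw$. Each station increases $W$ by at most $\gamma$ per slot in expectation. A station $i$ on the ramp, other than the leader, succeeds with probability at least $\iota/(2w(b_i))$. This decreases $W$ by $w(b_i)$. So if at least $\alpha n$ stations are on the ramp, the expected change of $W$ is at most $\gamma n-\alpha n\iota/4$. By Lemma 6, the expected number of idle slots from such states is at most $4(w+\gamma t)/\alpha\le72w/\alpha$.

Any other idle slot starts in a calm state with fewer than $\alpha n$ stations on the ramp. For $h>L$, we would have stopped in such a state. For $h=L$, it has at least $n/4$ stations in stages $<L$, and the idle slot does not change this. By Lemmas 10 and 7 (with $\theta=1$), each block of $k_L$ slots contains at most $\ln^5n$ such idle slots in expectation. As $w\ge u_L$, their expected total is at most $\lceil t/k_L\rceil\ln^5n\le18(w/u_L)\ln^5n\le w$. Thus $\mathbb E(I)\le73w/\alpha$.

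Now we bound the runtime. The leader's age starts at $w/\gamma$, stays below $3w/\gamma$ up to time $\sigma$, and grows by $1-\iota$ per slot in expectation. Lemma 6 for $Y=3w/\gamma-\tau(b_{\text{leader}})$ gives
$$\mathbb E(\min(\sigma,t))\le2w/\gamma+\mathbb E(I)\le3w/\gamma.$$
By Markov's inequality, both $\sigma\le t$ and $I\le300w/\alpha$ hold with probability at least $1/2$.

A path of the protected process is also a path of the muted process. Its muted probability differs only by the requirement that the leader is silent in the idle slots. This is a factor of at least $(1-1/w)^I\ge e^{-2I/w}$, which proves (3).

*Combining the steps.* Until the next station enters gate $h$, we need at most one filling step and at most $\log_2T$ doubling steps. The ages $w/\gamma$ of the successive leaders at least double and are below $T$. So these steps take at most $T+34T$ slots. After at most two such series, (a) or (b) holds. By (3) and (M), the real probability is at least
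$$\ln^{-10}n\cdot e^{-(601/\alpha)\,2\log_2T}\cdot T^{-210}\ge T^{-2000/\alpha}.\qquad∎$$

**Proof of Lemma 12.** Let $S$ be the set of stations in stages $\le h$. Write $T=T_h$, $v=v_h$, $k=k_{h+1}$, and $u=u_{h+1}=T^{1.1}$. We consider the blocked run.

An empty station receives a message within $T$ slots, except with probability $e^{-\kappa\ln^2n}$. By (1), the time that a non-empty station of $S$ needs to leave gate $h$ is a sum of independent geometric variables with means at most $v$ and total mean at most $2T$. A geometric variable $G$ with mean $w\le v$ satisfies $\mathbb E(e^{G/(2v)})\le(1-w/(2v))^{-1}\le e^{w/v}$. So the sum exceeds $8T$ with probability at most $e^{-2T/v}=T^{-2}$. Hence each station of $S$ leaves gate $h$ by slot $9T$, except with probability $o(1/n)$.

We require the following independent events.

- Two fixed stations at gate $h$ send in slot 1. This has probability at least $T^{-2}$.
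- Two other fixed stations of $S$ leave gate $h$ exactly in slot $10T$. For each of them, this has probability at least $\frac12(1-1/v)^{10T}/v\ge T^{-12}/2$.
- All remaining stations of $S$ leave gate $h$ by slot $10T$. This has probability $1-o(1)$.

The first pair sends in the slots $1,\dots,k+1$ and the second pair in the slots $10T,\dots,10T+k$. Since $10T\le k$, all slots up to $s=10T+k$ are collisions. After slot $s$, all stations of $S$ have passed burst $h+1$.

The three events do not constrain the random choices after burst $h+1$. So with conditional probability $1-o(1)$, no station other than $j$ sends from a gate of a stage $>h$ up to slot $s$, and no station other than $j$ sends in slot $s+1$. Indeed, the failure probability is at most $ns/v_{h+1}+n/u=o(1)$.

If $j\in S$, we require that its first send after burst $h+1$ is in slot $s+1$. This has probability at least $(1-1/u)^{10T}/u\ge1/(2u)$. If $j\notin S$, we require that it does not send from a gate up to slot $s$ and that it sends in slot $s+1$. As $j$ is not deep, this has probability at least $1/(2v_{M-1})$.

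Then $j$ succeeds in slot $s+1\le2k$, and the state is $(h+1)$-captured. Multiplying the probabilities gives the claim. ∎

**Proof of Lemma 13.** Consider the $h$-muted process. As long as $b_j<K$, station $j$ sends in every slot. So no other station succeeds, and all of them stay on ramps or at gates. By (2), a slot is then a collision with probability at most $n/u_h\le1/z_h$. Reaching $b_j=K$ requires $K$ consecutive collisions. Within $10T_h$ slots, this has probability at most $10T_hz_h^{-K}=10z_h^{-10A}=o(1)$.

Let $h<M$, and fix two stations of stage $h$. By (1) and Markov's inequality, their blocked runs both reach gate $h$ within $10T_h$ slots with probability at least $3/5$. So the muted process reaches an $h$-ready state in this time with probability at least $1/2$. By (M), the real probability is at least $T_h^{-30}/2$.

Let $h=M$. Within $H$ slots, the real process differs from the muted one with probability at most $nH/v_M=o(1)$. So with probability $1-o(1)$, all stations other than $j$ remain deep. ∎

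**Proof of Thm. 14.** Choose $j$ with $q_j\ge3H$. At all times $t<H$, it has more than $2H$ messages. Suppose that the state at such a time is shallow.

By (2), with probability $1-o(1)$ nobody sends from gate $M-1$ in the next $na_M$ slots. Then one of these slots is not a collision. So we reach a calm shallow state, which is $(M-1)$-tame.

Now apply Lemma 11 for $h=M-1,M-2,\ldots$ until outcome (a) occurs. The application for $h$ does not increase the number of stations in stages $>h$. So if it ends with (b), the state is calm and has at most $\sum_{g=h}^{M-1}(\alpha_gn+1)\le n/2$ stations in stages $\ge h$. Hence it is $(h-1)$-tame. At the latest, outcome (a) occurs for $h=L$.

From the resulting $h$-ready state, apply Lemmas 12 and 13 alternately, ending with the case $h=M$ of Lemma 13. The factor $1/T_{M-1}$ of Lemma 12 arises at most once, because $j$ is in a stage $\le h$ in all later applications.

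Since $T_h=T_{M-1}^{A^{h-M+1}}$, the whole sequence has probability $\Omega(T_{M-1}^{-c})$, where
$$c\le16000\sum_{m\ge0}(2/A)^m+59\sum_{m\ge0}A^{-m}+1<17000 .$$
It reaches an $M$-captured state within $T_{M-1}^2$ slots, and none of the following $H$ states is shallow. Station $j$ does not run empty, as $T_{M-1}^2+H<2H$. The claim follows from Lemma 7, where $E_t$ states that $t<H$ and the state at time $t$ is shallow. ∎

### A.3 Proofs for Sect. 5 and of Thm. 4

**Proof of Thm. 16.** Primes denote values after the slot, and $\iota$ is the probability that the slot is idle. Let $Z=U+P+B$. We will define $\Delta_1,\Delta_2,\Delta_3\ge0$ and $0\le\Delta^-\le Z$ such that
$$Z'\le Z-\Delta^-+\Delta_1+\Delta_2+\Delta_3.$$
Let $D=(Q'-Q)+(\Phi'-\Phi)+\Delta_1+\Delta_2+\Delta_3$. Then $0\le V'\le V+D-\Delta^-$ and $D\ge-1-J$. So $(\Delta^-)^2-2D\Delta^-\le(Z+2J+2)\Delta^-\le V\Delta^-$, and therefore
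$$V'^2-V^2\le2VD-V\Delta^-+D^2.\tag{4}$$
We bound $D^2$ by five times the sum of the squares of its five summands.

*Change of $Q$ and $\Phi$.* We have $\mathbb E(Q'-Q)=\lambda-\mathbb P(\text{success})$, $\mathbb E((Q'-Q)^2)=O(1)$, and $(\Phi'-\Phi)^2\le J^2=z_M$. By definition, $\varphi=\mathbf 1\{\text{crowded}\}+\mathbb E(\varphi'\cdot\mathbf 1\{\text{not idle}\})$. So if some deep station is not at a gate, then
$$\mathbb E(\Phi'-\Phi)\le J\iota-\mathbf 1\{\text{crowded}\}.\tag{5}$$
Otherwise, $\Phi'>0$ requires a send from a gate of a stage $\ge M-1$. Then $\mathbb E(\Phi'-\Phi)\le Jn/v_{M-1}=o(1)$.

*Growth of $U$ and $P$.* Let $\Delta_1$ be the increase of $U+P$ if every deep sender in a burst or on a ramp advances by one counter and nothing else changes. Successes and entries into a new stage do not increase $U$ or $P$. The expected increase of $U$ is at most $n/z_M=o(1)$.

The stations in bursts increase $\|f\|_r$ by at most $n^{1/r}r/\ln T_M\le er/\ln T_M$. A sender $i$ on ramp $h$ multiplies $f_i$ by $1+\gamma_h$, and $(1+\gamma_h)^r-1\le2r\gamma_h$. By concavity of $y\mapsto y^{1/r}$, the senders on ramps increase $\|f\|_r$ by at most
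$$\sum_i2\gamma_{h(i)}f_i\,(f_i/\|f\|_r)^{r-1}.$$
Here $\gamma_{h(i)}f_i\le r\,w(b_i)/\ln T_M$, and $i$ sends with probability $1/w(b_i)$. By Hölder's inequality, $\sum_i(f_i/\|f\|_r)^{r-1}\le n^{1/r}\le e$. As $\ln T_M\ge A^{M-L}\ln n$, we obtain
$$\mathbb E(\Delta_1)\le6er/\ln T_M+o(1)\le\varepsilon/9+o(1).$$
Moreover, $\Delta_1\le\gamma_MV+1$, and hence $\mathbb E(\Delta_1^2)\le o(V)+1$.

*Entering a higher long burst.* By (2), if $h$ is the highest stage with an occupied long burst, then $z_h^9\le B\le z_h^{13.1}\le z_{h+1}$. If this burst holds only one station, then $B\le z_h^{9.1}$.

Let $\Delta_2=B'$ if a station enters a long burst above all occupied ones, and $\Delta_2=0$ otherwise. A station at gate $g-1$, where $g\ge L+2$, sends with probability at most $z_g^{-9.9}$. It sends together with another station at this gate with probability at most $nz_g^{-19.8}$. So it contributes at most $2z_g^{-0.8}$ to $\mathbb E(\Delta_2)$ and at most $2z_g^{8.3}$ to $\mathbb E(\Delta_2^2)$.

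Thus $\mathbb E(\Delta_2)=o(1)$ and $\mathbb E(\Delta_2^2)\le z_g^{8.4}$, where $g-1$ is the highest occupied gate of this kind. If $g-1\ge M$, then $V\ge P\ge v_{g-1}\ge z_g^{9.9}$. So in any case, $\mathbb E(\Delta_2^2)\le o(V)+z_M^{8.4}$.

It remains to define $\Delta^-$ and $\Delta_3$. They are $0$ unless stated otherwise.

*Case 1: a long burst is occupied.* Then $\iota=0$. Let $h$ be the highest such stage and $z=z_h$. If burst $h$ becomes empty and no higher burst is entered, then $B'\le z$.

If burst $h$ holds at least two stations, then the slot is a collision, no counter decreases, and the last sum in $B$ decreases. We take $\Delta^-=2$.

Now let burst $h$ hold exactly one station. Let $\Delta_3=z^{13.1}$ if somebody sends from gate $h-1$. By (2), $\mathbb E(\Delta_3)\le z^{3.3}$ and $\mathbb E(\Delta_3^2)\le z^{16.4}\le z^{7.4}V$. With probability at least $1-n/u_h\ge1/2$, no station beyond burst $h$ sends. In this event, either the station in burst $h$ succeeds and $B'=0$, or a station with $b_i<a_h$ collides. So we can take $\Delta^-=z^9$ in this event.

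In both subcases,
$$2V\,\mathbb E(\Delta_3)+5\,\mathbb E(\Delta_3^2)-V\,\mathbb E(\Delta^-)\le-2V.$$

*Case 2: no long burst is occupied, and a deep station $i$ is on a ramp.* Station $i$ succeeds with probability at least $\iota/w(b_i)$. In this event, let $\Delta^-=z_{h(i)}w(b_i)$, which is its summand in $U$. Then $\mathbb E(\Delta^-)\ge z_M\iota\ge2(J+1)\iota$. By (5),
$$\mathbb E(Q'-Q+\Phi'-\Phi)-\tfrac12\mathbb E(\Delta^-)\le\lambda-1+\mathbb P(\text{collision})-\mathbf 1\{\text{crowded}\}.$$
If the state is not crowded, then at most one station is low, so $\mathbb P(\text{collision})\le n/u_{L+2}=o(1)$. Hence the right-hand side is at most $\lambda-1+o(1)$.

*Case 3: no long burst is occupied, there are deep stations, and all of them are at gates.* Every deep sender $i$ gets $f_i'=0$. Let $\Delta^-=P-P'$. Concavity of $y\mapsto y^{1/r}$ and $f_i\ge r\,v_{h(i)}$ give
$$\mathbb E(\Delta^-)\ge2\sum_{i\text{ deep}}\frac{f_i}{r\,v_{h(i)}}\Big(\frac{f_i}{\|f\|_r}\Big)^{r-1}\ge2 .$$

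These cases cover all states that are not shallow. In each of them, (4) yields
$$\mathbb E(V'^2)-V^2\le2V(\lambda-1+\varepsilon/9+o(1))+O(z_M^9)\le-\varepsilon V+O(z_M^9).$$

In a shallow state, $\Delta_1=0$, and the same estimates give the bound $2V(\lambda+o(1))+O(z_M^9)\le-\varepsilon V+3V+O(z_M^9)$. Here $U=P=\Phi=0$ and $B\le z_M$, so $V\le Q+2z_M$. The theorem follows from $T_{M-1}=z_M^{10}$. ∎

**Proof of Thm. 17.** Consider a block of $H$ consecutive times, and condition on its first state. Let $Q_*$ be the backlog of this state.

If $Q_*<3nH$, then $Q_t\le4nH$ throughout the block. Otherwise, $Q_*/2\le Q_t\le2Q_*$ throughout the block. Then Thm. 14 gives, with sums over the block,
$$\sum_t\mathbb E(3Q_t\cdot\mathbf 1\{\text{shallow at }t\})\le6Q_*T_{M-1}^{20000}\le\frac\varepsilon4Q_*H\le\frac\varepsilon2\sum_t\mathbb E(V_t).$$
So in both cases, the left-hand side is at most $\frac\varepsilon2\sum_t\mathbb E(V_t)+12nH^2$.

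Now apply Lemma 6 to $Y_t=V_t^2$ and $\sigma=mH$, using Thm. 16. Since $V_0=2J+2$, we get
$$\frac\varepsilon2\sum_{t<mH}\mathbb E(V_t)\le(2J+2)^2+mH\,(T_{M-1}+12nH)\le13\,mnH^2 .$$
The claim follows, because $26nH/\varepsilon\le H^2/2=T_M/2$. ∎

**Proof of Thm. 4.** We have $Q\le V$. So for $t\ge H$, Thm. 17 with $m=\lceil t/H\rceil$ gives $\frac1t\sum_{s<t}\mathbb E(Q_s)\le T_M$. For $t<H$, this holds because $\mathbb E(Q_s)\le s$. By the choice of $L$ and $M$,
$$T_M=T_{L-1}^{A^{M-L+1}}\le n^{2A^{M-L+1}}\le n^{600A^5/\varepsilon}.$$

The empty state is reachable from every state. To see this, let no messages arrive and let all stations with windows greater than 1 be silent. Each remaining non-empty station then runs empty or reaches a larger window. Afterwards, the stations can empty their queues one by one. So the process is irreducible on its reachable states.

Every set $\{V\le y\}$ is finite. Indeed, $V\ge Q$, and a deep station in stage $h$ implies $B\ge z_h^9$ or $U\ge z_h^{12}$. If the process were not positive recurrent, the probability of each of these sets would tend to $0$. Then $\mathbb E(V_t)\to\infty$, contradicting Thm. 17.

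Finally, the averaged distributions converge to the stationary distribution. By Fatou's lemma, the stationary expected backlog is at most $T_M$. ∎
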